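\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\emb{\mathrm{emb}}
\newcommand\A{\mathcal{A}}
\newcommand\F{\mathcal{F}}
\newcommand\T{\mathcal{T}}
\newcommand\dc{d_{\mathrm{cut}}}
\newcommand\cn[1]{\|#1\|_{\mathrm{cut}}}
\newcommand\dd{\,d}

\begin{document}

\title{A short proof of the Bollob\'as--Riordan\\ counting lemma for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan showed that if a sequence of sparse graphs converges
to a bounded kernel in the normalized cut metric, and certain normalized
subgraph counts stay bounded, then the counts of suitably subdivided graphs
converge to those of the kernel. Their proof rests on the sparse form of
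Szemer\'edi's Lemma.

We prove this theorem, with its hypotheses unchanged, using only the
inequalities of Cauchy--Schwarz and Markov. The error we obtain is polynomial
in the cut distance. Combined with a random colouring, the argument also gives
a complete proof of the version for embeddings, for which Bollob\'as and
Riordan gave an outline.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic fact in the theory of dense graph limits, developed by Lov\'asz and
Szegedy~\cite{LSz} and by Borgs, Chayes, Lov\'asz, S\'os and
Vesztergombi~\cite{BCLSV}, is that graphs close in the cut metric contain about
the same number of copies of each small graph. To prove it, one exchanges the
edges one at a time, using the boundedness of all the other factors. For graphs
with $n$ vertices and about $pn^2$ edges, where $p\to0$, the natural
normalization gives each edge weight $1/p$, and this argument breaks down. So
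does the conclusion: Sah, Sawhney, Tidor and Zhao~\cite{SSTZ} showed that the
triangle count may be wrong even when every normalized count is bounded.

Graphs built from long paths behave better. Chung and Graham~\cite{CG} counted
them in sparse quasi-random graphs, assuming uniform bounds on degrees and on
numbers of walks. Bollob\'as and Riordan~\cite{BR} allowed any bounded kernel as
the limit, and assumed only bounds on subgraph counts. This result, their
Theorem~5.14, and its variants, Theorems~5.15 and~5.17, are the principal results
of~\cite{BR}. The proof takes a regular partition from the sparse form of
Szemer\'edi's Lemma, and supposes that many pairs of vertices are joined by too
few walks. After discarding several kinds of exceptional walks, vertices and
parts, it reaches one vertex and one regular pair to which a level set argument
of Chung and Graham applies.

Our aim is to give a direct proof of all three theorems. By assumption, the
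difference between the kernel of the graph and its limit is small as an operator
from $L^\infty$ to $L^1$. If the normalized degrees have a bounded third moment,
then it is automatically small from $L^\infty$ to $L^2$. On the other hand, one
of the hypotheses is exactly an $L^2$ bound on numbers of walks. Pairing these two
facts by the Cauchy--Schwarz inequality controls the walks one step longer, from
above and below at once. This replaces the whole of the regularity argument.

We have found no other proof of the full theorem in the literature, but several
later counting lemmas are closely related. The idea of treating a sparse path as
a single dense edge underlies the densification method of Conlon, Fox and
Zhao~\cite{CFZ}. Conlon, Fox, Sudakov and Zhao~\cite{CFSZ1} combined the cut norm
with an $L^2$ bound on walks of length two to bound the number of $5$-cycles from
below; in~\cite{CFSZ2} they obtained lower bounds for many other graphs,
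including subdivisions, in $C_4$-free graphs. Zhang~\cite{Zhang} extended the
first of these arguments to longer odd cycles. These lemmas, which work by
truncation, are one-sided. Pascadi~\cite{Pascadi} proved two-sided counting
lemmas for cycles, with closeness measured in Schatten norms rather than the cut
norm. From~\cite{BR} itself we keep two ideas: trees are counted by removing
leaves, and subdivided graphs are counted by controlling the walks between most
pairs of vertices. No result of any of these papers is assumed.

In Section~\ref{sec_def} we give the definitions and state the main theorem,
which is proved in Section~\ref{sec_hom}. Section~\ref{sec_emb} treats
embeddings. In Section~\ref{sec_end} we comment on the error term, and show that
the hypothesis on cycles cannot be dropped. We write $|G|$ and $e(G)$ for the
order and size of a graph $G$.

\section{Subgraph counts and the cut metric}\label{sec_def}

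We follow the notation of~\cite{BR}. Let $p=p(n)$ be any positive function, and
let $G_n$ be a graph on $\{1,\ldots,n\}$, defined for infinitely many $n$. The
normalized numbers of homomorphisms and of embeddings (injective homomorphisms)
of a graph $F$ are
\[
 t_p(F,G_n)=\frac{\hom(F,G_n)}{n^{|F|}p^{e(F)}}
 \qquad\hbox{and}\qquad
 s_p(F,G_n)=\frac{\emb(F,G_n)}{n_{(|F|)}p^{e(F)}},
\]
where $n_{(h)}=n(n-1)\cdots(n-h+1)$. A {\em kernel} is a symmetric measurable
function $\ka:[0,1]^2\to[0,\infty)$, and
\[
 s(F,\ka)=\int_{[0,1]^{V(F)}}\prod_{uv\in E(F)}\ka(x_u,x_v)\dd x.
\]
Divide $[0,1]$ into equal intervals $I_1,\ldots,I_n$, and let $\ka_{G_n}$ be $1/p$
on $I_i\times I_j$ if $ij\in E(G_n)$, and $0$ otherwise. Then
$s(F,\ka_{G_n})=t_p(F,G_n)$.

Bounded measurable functions $U,W$ on $[0,1]^2$, symmetric or not, act and
multiply as integral operators:
\[
 (Wg)(x)=\int W(x,y)g(y)\dd y,\qquad (UW)(x,y)=\int U(x,z)W(z,y)\dd z.
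\]
Powers $W^m$ refer to this product, while $\|W\|_k$ is always the $L^k$ norm of
$W$ as a function. The {\em cut norm} is
\[
 \cn{W}=\sup_{|f|,|g|\le1}\left|\int f(x)W(x,y)g(y)\dd x\dd y\right|
 =\sup_{|g|\le1}\|Wg\|_1.
\]
(Allowing only indicator functions changes this by at most a factor of $4$.) The
cut distance $\dc(G_n,\ka)$ is the infimum of $\cn{\ka_{G_n}-\ka'}$ over the
{\em rearrangements} $\ka'(x,y)=\ka(\tau(x),\tau(y))$, where $\tau$ is a
measure-preserving bijection of $[0,1]$. Note that $s(F,\ka')=s(F,\ka)$.

Let $\T$ be the family of finite trees. Let $\F_\ell$ consist of the graphs
obtained from a finite loopless multigraph by replacing each edge by a path of
length $\ell$, and define $\F_{\ge\ell}$ similarly, using paths of any lengths at
least $\ell$. The two cases of the following result contain Theorems~5.14
and~5.15 of~\cite{BR}.

\begin{theorem}\label{thom}
Let $\ell\ge3$, and let $\A$ be $\F_\ell$ or $\F_{\ge\ell}$. Suppose that
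$\dc(G_n,\ka)\to0$ for a bounded kernel $\ka$, and that $t_p(F,G_n)$ is bounded
for each $F\in\T\cup\A\cup\{C_{2\ell-2}\}$. Then $t_p(F,G_n)\to s(F,\ka)$ for each
$F\in\T\cup\A$.
\end{theorem}

Dividing $\ka$ by a constant and multiplying $p$ by the same constant, we may
and shall assume that $\ka\le1$. Set $A=\ka_{G_n}$, and choose a rearrangement
$B$ of $\ka$ and a number $\delta>0$, both depending on $n$, so that
\[
 D=A-B\qquad\hbox{satisfies}\qquad \cn{D}\le\delta\to0.
\]
Thus $A\ge0$ and $0\le B\le1$. We take $n$ large enough that $\delta\le1$.
Constants implicit in $O(\cdot)$ may depend on the fixed graphs being counted and
on the bounds in the hypotheses, but not on $n$ or on any other choice.

\section{Counting homomorphisms}\label{sec_hom}

For the lemmas in this section, the only counts we assume to be bounded are
$t_p(T,G_n)$, $T\in\T$.

\subsection{Trees}

Everything will be estimated in terms of
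\[
 \eta=\sup_{|g|\le1}\|Dg\|_2.
\]

\begin{lemma}\label{leta}
We have $\eta=O(\delta^{1/4})$.
\end{lemma}
\begin{proof}
Let $d(x)=\int A(x,y)\dd y$, so $\int d^3=t_p(K_{1,3},G_n)=O(1)$. If $|g|\le1$,
then $\int|Dg|\le\delta$, and $|Dg|\le d+1$ pointwise. By the Cauchy--Schwarz
inequality,
\[
 \|Dg\|_2^4\le\int|Dg|\int|Dg|^3\le\delta\int(d+1)^3=O(\delta).\qedhere
\]
\end{proof}

A {\em weighting} $\phi$ of a graph $F$ assigns to each vertex $v$ a measurable
function $\phi_v:[0,1]\to[-1,1]$. We write $s^\phi(F,W)$ for the integral defining
$s(F,W)$ with the extra factor $\prod_v\phi_v(x_v)$.

\begin{lemma}\label{ltree}
For each tree $T$ we have $s^\phi(T,A)-s^\phi(T,B)=O(\eta)$, uniformly over all
weightings $\phi$.
\end{lemma}
\begin{proof}
We use induction on $|T|$, the case $|T|=1$ being trivial. Let $v$ be a leaf with
neighbour $u$, and let $T'=T-v$. Let $f(x_u)$ be the integral defining
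$s^\phi(T',A)$ with $x_u$ held fixed. Then $\|f\|_2^2\le t_p(T'',G_n)=O(1)$, where
$T''$ is the tree formed by two copies of $T'$ glued at $u$.

Since $|B\phi_v|\le1$, multiplying $\phi_u$ by $B\phi_v$ gives a weighting $\psi$
of $T'$. Writing $A\phi_v=B\phi_v+D\phi_v$, we have
\[
 s^\phi(T,A)=s^\psi(T',A)+\int f\cdot D\phi_v
 \qquad\hbox{and}\qquad
 s^\phi(T,B)=s^\psi(T',B).
\]
The integral is at most $\eta\|f\|_2$ in absolute value, and the induction
hypothesis applies to $T'$.
\end{proof}

Applying this to a path of length $m$, with arbitrary weights at its two ends and
weight $1$ elsewhere, we obtain
\begin{equation}\label{cutpath}
 \cn{A^m-B^m}=O(\eta)\qquad\hbox{for each fixed }m\ge1.
\end{equation}

\subsection{Subdivided graphs}

The next lemma is the heart of the proof: in the presence of an $L^2$ bound, one
further step of a walk turns closeness in the cut norm into closeness in $L^1$.

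\begin{lemma}\label{lstep}
For any bounded measurable functions $U$ and $V$ on $[0,1]^2$,
\[
 \|UA-VB\|_1\le\eta\|U\|_2+\cn{U-V}.
\]
\end{lemma}
\begin{proof}
Write $UA-VB=UD+(U-V)B$. Fix $x$, and let $g(y)$ be the sign of $(UD)(x,y)$. Then
\[
 \int|(UD)(x,y)|\dd y=\int U(x,z)(Dg)(z)\dd z\le\eta\|U(x,\cdot)\|_2.
\]
Integrating over $x$ gives $\|UD\|_1\le\eta\|U\|_2$. Next fix $y$. The function
$x\mapsto((U-V)B)(x,y)$ is the image under $U-V$ of $B(\cdot,y)$, which is bounded
by $1$, so its $L^1$ norm is at most $\cn{U-V}$. Now integrate over $y$.
\end{proof}

To put the paths together we use a standard uniform integrability estimate.

\begin{lemma}\label{lprod}
Fix $r$, and let $0<\eps\le1$. Let $Y=Y_1\cdots Y_r$ and $Z=Z_1\cdots Z_r$ be
products of random variables with $|Z_i|\le1$ and $\|Y_i-Z_i\|_1=O(\eps^3)$ for
each $i$. If $\|Y\|_2=O(1)$, then $\|Y-Z\|_1=O(\eps)$.
\end{lemma}
\begin{proof}
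By Markov's inequality, the event $S$ that $|Y_i-Z_i|>\eps$ for some $i$ has
probability $O(\eps^2)$. By the Cauchy--Schwarz inequality, $S$ contributes
$O(\eps)\|Y-Z\|_2=O(\eps)$ to $\|Y-Z\|_1$. Outside $S$ we have
$|Y-Z|\le(1+\eps)^r-1=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thom}]
For trees, apply Lemmas~\ref{leta} and~\ref{ltree} with all weights $1$. Now let
$F\in\A$ be obtained from a multigraph $H$ by replacing each edge $e$ by a path of
length $m(e)$. If $m$ is one of these lengths, then
\[
 \|A^{m-1}\|_2^2=t_p(C_{2m-2},G_n)=O(1),
\]
since either $m=\ell$, or $m>\ell$ and $C_{2m-2}\in\F_{\ge\ell}=\A$. Hence
Lemma~\ref{lstep} with $U=A^{m-1}$ and $V=B^{m-1}$, together with \eqref{cutpath}
and Lemma~\ref{leta}, gives
\begin{equation}\label{L1}
 \|A^m-B^m\|_1=O(\delta^{1/4}).
\end{equation}

For each edge $e=uv$ of $H$, define random variables on $[0,1]^{V(H)}$ by
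$Y_e=A^{m(e)}(x_u,x_v)$ and $Z_e=B^{m(e)}(x_u,x_v)\in[0,1]$. Their products $Y$ and
$Z$ satisfy
\[
 \E Y=t_p(F,G_n),\qquad \E Z=s(F,\ka),\qquad \E Y^2=t_p(F',G_n)=O(1),
\]
where $F'\in\A$ is obtained from $F$ by duplicating each of its paths. By
\eqref{L1}, Lemma~\ref{lprod} applies with $\eps=\delta^{1/12}$, so
$t_p(F,G_n)-s(F,\ka)=O(\delta^{1/12})$.
\end{proof}

\section{Counting embeddings}\label{sec_emb}

When $p$ is small, degenerate homomorphisms can outnumber embeddings, and the
hypotheses of Theorem~\ref{thom} may fail even for random graphs. Bollob\'as and
Riordan therefore gave a version for $s_p$, their Theorem~5.17. This is the first
assertion below; the second is a variant of the kind they mention without
stating. Let $N_m(i,j)$ be the number of paths of length $m$ from $i$ to $j$ in
$G_n$, so $N_m(i,i)=0$.

\begin{theorem}\label{temb}
Let $\ell\ge3$. Suppose that $\dc(G_n,\ka)\to0$ for a bounded kernel $\ka$, that
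$s_p(T,G_n)$ is bounded for each tree $T$, and that
\begin{equation}\label{mom}
 \sum_{i,j}N_m(i,j)^k=O\bigl(n^{2+k(m-1)}p^{km}\bigr)
\end{equation}
holds for $(m,k)=(\ell-1,2)$, and for $m=\ell$ and each fixed $k\ge1$. Then
$s_p(F,G_n)\to s(F,\ka)$ for each $F\in\F_\ell$. If \eqref{mom} also holds for each
fixed $m>\ell$ and $k\ge1$, then the same is true for each $F\in\F_{\ge\ell}$.
\end{theorem}

We shall force homomorphisms to be injective by giving the vertices of $F$
different colours, and then average over all colourings. This is a familiar
device, used for example in the colour-coding of Alon, Yuster and
Zwick~\cite{AYZ}. The two preliminary steps in the proof follow the arguments of
Remark~4.4 and Lemma~5.12 of~\cite{BR}.

\begin{proof}
We keep the normalization and notation of Section~\ref{sec_def}, and may assume
that $F$ has an edge. It suffices to treat separately the values of $n$ with
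$np<1$ and those with $np\ge1$.

The first case is degenerate. If $np<1$, then the right-hand side of \eqref{mom}
with $(m,k)=(\ell,3)$ is $O(1/n)$. So for large $n$ there is no path of length
$\ell$, and $s_p(F,G_n)=0$. We claim that $\ka=0$ almost everywhere. Otherwise,
fix $c$ with $0<2c<\int\ka\le1$. As $\int A\to\int\ka$, for large $n$ we can choose
$\lceil cn^2p\rceil$ edges of $G_n$. The intervals corresponding to their
endpoints form a set $S$ of measure at most $2c+2/n$, so
$\delta\ge\int_{S\times S}D\ge2c-(2c+2/n)^2$. This contradicts $\delta\to0$.

From now on let $np\ge1$. The image of a homomorphism from a tree $T$ is the vertex
set of a tree in $G_n$ with $j\le|T|$ vertices, and each such set is the image of
$O(1)$ maps. Hence
\[
 \hom(T,G_n)=O\Bigl(\sum_{j\le|T|}n(np)^{j-1}\Bigr)=O\bigl(n(np)^{|T|-1}\bigr).
\]
Thus $t_p(T,G_n)$ is bounded, and the lemmas of Section~\ref{sec_hom} apply.

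Colour the vertices of $G_n$ arbitrarily, using the vertices of $F$ as colours.
Let $\phi_v$ be the indicator function of the union of the intervals $I_i$ such
that $i$ has colour $v$. For a path $P=v_0\cdots v_m$ in $F$ and a kernel $W$, set
\[
 W_P(x_0,x_m)=\int\prod_{a=1}^mW(x_{a-1},x_a)\prod_{a=0}^m\phi_{v_a}(x_a)
 \dd x_1\cdots\dd x_{m-1}.
\]
A walk whose vertices have distinct colours is a path, so on $I_i\times I_j$ we
have $0\le A_P\le N_m(i,j)/(n^{m-1}p^m)$. Therefore $\|A_P\|_k=O(1)$ whenever
\eqref{mom} holds for $(m,k)$.

Let $F$ arise from the multigraph $H$, with $r$ edges. Let $P=v_0\cdots v_m$ be the
path replacing one of these edges, and let $Q=P-v_m$. We have just seen that
$\|A_Q\|_2=O(1)$, and Lemma~\ref{ltree} gives $\cn{A_Q-B_Q}=O(\eta)$. Since
$W_P(x,y)=(W_QW)(x,y)\phi_{v_m}(y)$, Lemmas~\ref{lstep} and~\ref{leta} yield
\[
 \|A_P-B_P\|_1\le\|A_QA-B_QB\|_1=O(\delta^{1/4}).
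\]
For each such $P$, define $Y_P=A_P(x_{v_0},x_{v_m})$ and
$Z_P=B_P(x_{v_0},x_{v_m})$ on $[0,1]^{V(H)}$, and let $Y$ and $Z$ be the products.
By H\"older's inequality, $\|Y\|_2\le\prod_P\|A_P\|_{2r}=O(1)$, so
Lemma~\ref{lprod} gives $\|Y-Z\|_1=O(\delta^{1/12})$. Multiplying $Y-Z$ by
$\prod_{u\in V(H)}\phi_u(x_u)$ and integrating, and using $\phi_u^2=\phi_u$, we find
that
\begin{equation}\label{col}
 s^\phi(F,A)-s^\phi(F,B)=O(\delta^{1/12}),
\end{equation}
uniformly over all colourings.

Finally, choose the colouring uniformly at random, and let $h=|F|$. The
expectation of $\prod_{v\in V(F)}\phi_v(x_v)$ is $h^{-h}$ if the $x_v$ lie in
distinct intervals $I_i$, and $0$ otherwise. As $B\le1$, it follows that
\[
 h^h\,\E s^\phi(F,A)=\frac{n_{(h)}}{n^h}\,s_p(F,G_n)
 \quad\hbox{and}\quad
 h^h\,\E s^\phi(F,B)=s(F,\ka)+O(1/n).
\]
Taking expectations in \eqref{col} completes the proof.
\end{proof}

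\section{Closing remarks}\label{sec_end}

Since $\delta$ may be taken arbitrarily close to $\dc(G_n,\ka)$, the proof of
Theorem~\ref{thom} shows that
\[
 t_p(F,G_n)-s(F,\ka)=O\bigl(\dc(G_n,\ka)^{1/12}\bigr),
\]
with an exponent depending on neither $F$ nor $\ell$. For a given $F\in\F_\ell$, it
uses only the counts of $K_{1,3}$, of the paths of length at most $2\ell-4$, of
$C_{2\ell-2}$, and of the doubled graph $F'$.

The cycle $C_{2\ell-2}$ is the one graph whose count is assumed to be bounded but is
not shown to converge, and Bollob\'as and Riordan regarded this as a blemish.
Changing the exponent in the construction of Sah, Sawhney, Tidor and
Zhao~\cite{SSTZ} shows that the assumption cannot simply be deleted.

\begin{example}
{\bf Too many cycles of length $2\ell$.}
Let $q\to\infty$ and $M=q^{2\ell-1}$. Let $G$ be the graph on $\{1,\ldots,q\}^M$ in
which two vertices are adjacent if they differ in every coordinate, and set
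$p=(1-1/q)^M$. Then
\[
 t_p(F,G)=\Bigl(\E\prod_{uv\in E(F)}\bigl(1+\chi(x_u,x_v)\bigr)\Bigr)^M,
\]
where the $x_u$ are independent and uniform on $\{1,\ldots,q\}$, and $\chi(x,y)$ is
$-1$ if $x=y$ and $1/(q-1)$ otherwise. For each $x$ we have $\E_y\chi(x,y)=0$ and
$\E_y|\chi(x,y)|=2/q$.

Let $F\in\T\cup\F_{\ge\ell}$, so $F$ has no cycle shorter than $2\ell$, and expand the
product. A non-empty acyclic set of edges contributes $0$. A set containing a cycle
contains a path of length $2\ell-1$, so contributes at most $(2/q)^{2\ell-1}$ in
absolute value. Hence $t_p(F,G)=(1+O(1/M))^M=O(1)$.

The non-zero eigenvalues of $\ka_G$ are the products of $M$ terms from the list
consisting of $1$, once, and $-1/(q-1)$, repeated $q-1$ times. The eigenvalue $1$
belongs to the constant function, so $\cn{\ka_G-1}\le1/(q-1)\to0$. However,
\[
 t_p(C_{2\ell},G)=\bigl(1+(q-1)^{1-2\ell}\bigr)^M\to e,
\]
whereas $s(C_{2\ell},1)=1$.
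\end{example}

\end{document}
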